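# Prime decomposition of Alexandrov 3-spaces from one surgery lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco Reyna, Galaz-García, Gómez-Larrañaga, Guijarro and Heil proved that every closed Alexandrov 3-space has a unique normal prime decomposition. We give a short proof that treats spheres and projective planes together. One surgery lemma drives both existence and uniqueness, including uniqueness of the way the factors are glued. The proof does not use the Kneser–Milnor theorem, which comes out as a special case. We also give a direct proof of the Mitsuishi–Yamaguchi gluing conjecture, which was proved in the same paper.

## 1. Introduction

### Definitions and statement

Up to homeomorphism, closed Alexandrov 3-spaces are the compact connected polyhedra in which every point has link $S^2$ or $P^2$ [GG, F]. We call these *spaces*. As in [F], all surfaces and cone neighbourhoods are tame. We work in the PL category; homeomorphic spaces are PL homeomorphic [Br].

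Points with link $P^2$ are *singular*, and $X^\circ$ is the set of nonsingular points of $X$. We write $\Sigma$ for the suspension of $P^2$ and call its two singular points its *poles*. A *bundle* is $S^2\times S^1$ or the twisted bundle $S^2\tilde\times S^1$.

A *plane* is a two-sided projective plane in $X^\circ$. Its one-sided loops reverse the orientation of $X^\circ$. A *system* $F$ is a finite disjoint union of spheres and planes in $X^\circ$.

Let $X|F$ be the result of cutting $X$ along $F$ and coning off each boundary component. Its components are the *pieces*. Each plane of $F$ creates two singular points, which we call *paired*. The *graph* of $F$ has a vertex for each piece and an edge for each pair, so it does not record spheres. A system in $X|F$ can be pushed off the added cones, so cutting $X|F$ further is the same as enlarging $F$.

If a single surface $T$ separates $X$ and $X|T=A\sqcup B$, then $X$ is a *connected sum*. We write $A\#B$ when $T$ is a sphere and $A\hat\#B$ when $T$ is a plane. The *unit* of $T$ is its suspension, $S^3$ or $\Sigma$. We call $T$ *trivial* if $A$ or $B$ is its unit. Equivalently, $T$ bounds a cone neighbourhood of a point, and then the other piece is $X$ again. A space is *prime* if all its separating spheres and planes are trivial.

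A *prime decomposition* is a system of separating surfaces whose pieces are prime. It is *irredundant* if no piece is the unit of an adjacent surface. Since units can be inserted at will, uniqueness always refers to irredundant decompositions.

Cutting along the spheres of a decomposition alone gives its *blocks*. An irredundant prime decomposition is *normal* if no block is a nontrivial $\#$-sum and, when $X^\circ$ is non-orientable, all bundle pieces are twisted. This is the form used in [F]:

$$X=(P_{11}\hat\#\cdots\hat\#P_{1k_1})\,\#\cdots\#\,(P_{n1}\hat\#\cdots\hat\#P_{nk_n})\,\#\,l(S^2\tilde\times S^1),$$

with $S^2\times S^1$ in place of the twisted bundle if $X$ is an orientable manifold.

**Theorem 1.** *Let $X$ be a closed Alexandrov 3-space.*

**(a)** *$X$ has a normal prime decomposition.*

**(b)** *Any two irredundant prime decompositions $F$ and $G$ of $X$ have the same number of bundle pieces. After these are removed, there is a homeomorphism $X|F\to X|G$ that preserves the pairing.*

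Every self-homeomorphism of $P^2$ is isotopic to the identity, so the paired pieces determine the blocks together with their planes. Thus (b) says that both the factors and the gluing in a normal prime decomposition are unique.

### The previous proof, and what is new

Theorem 1 contains the existence and uniqueness theorems of [F]. The only earlier proof I know is the one given there. It removes cone neighbourhoods of the singular points and then applies two decomposition theories in succession. Its inputs are:

1. Kneser's existence theorem, for compact manifolds with boundary [K];
2. Milnor's uniqueness theorem, in Heil's non-orientable form [M, He];
3. Haken's finiteness theorem for incompressible surfaces in the irreducible factors;
4. Negami's lemma that two systems of planes in an irreducible manifold can be isotoped apart [N, Lemma 1.2];
5. Negami's lemma that planes in $P^2\times I$ are parallel to the boundary [N, Lemma 1.1].

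The proof in §§2–5 assumes none of these. Besides elementary PL topology and homology, it uses only **Alexander's theorem**: a PL sphere in $\mathbb R^3$ bounds a PL ball [Al].

The simplification comes from Lemma 2. Surgery on a system, whether on a sphere or on a plane, changes the paired pieces only by one more cut along a sphere. So there is no need to pass to irreducible manifolds, or to keep surfaces essential or non-parallel. One count replaces items 1 and 3, and one common refinement replaces items 2 and 4. Item 5 reduces to the identity $\Sigma=\Sigma\hat\#\Sigma$.

The techniques have classical sources. The count in Lemma 4 is Kneser's. Surgering a whole system is the method of Hatcher's proof of Milnor's theorem [Ha, §1.1]. Hog-Angeloni and Matveev [HM] likewise induct on a complexity defined by maximising over cuts. What is new is a single argument that handles both kinds of surface and carries the gluing data along.

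Sections 6 and 7 are not needed for Theorem 1. They give short proofs of further results in [F], including the Mitsuishi–Yamaguchi conjecture. The results of [F] on Dehn surgery, on bounding 4-spaces, and on an infinite family of reducible primes are separate and are not treated here.

## 2. Surgery is a cut along a sphere

Let $D\subset X^\circ$ be a disc that meets a system $F$ transversally and exactly in $\partial D$. *Surgery along $D$* replaces an annulus of $F$ around $\partial D$ by two parallel copies of $D$.

**Lemma 2.** *The result $F'$ is a system. There is a sphere $S$ disjoint from $F$ such that $X|F'\cong X|(F\cup S)$, preserving the pairing.*

*Proof.* Let $T$ be the component of $F$ containing $\partial D$. The curve $\partial D$ is two-sided in $T$, which is $S^2$ or $P^2$, so it bounds a disc $E\subset T$. Let $S$ be a parallel copy of the sphere $D\cup E$, pushed to the side away from $T\setminus E$. Then $S$ misses $F$. Up to isotopy, the surgery replaces $T$ by $S$ and $T'=(T\setminus E)\cup D$.

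In $X|S$, the region between $D\cup E$ and $S$, together with the adjacent cone, is a ball $W$ with $\partial W=D\cup E$ and $W\cap F=E$. Pushing $E$ across $W$ is an ambient isotopy of $X|S$. It takes $T$ to $T'$ and fixes the rest of $F$. Cutting along these surfaces gives the required homeomorphism. ∎

**Corollary 3.** *Let $F$ and $G$ be transverse systems. Surgeries along discs in $G$ turn $F$ into a system $F'$ disjoint from $G$, and $X|F'$ is obtained from $X|F$ by successive cuts along spheres.*

*Proof.* Since $F$ is two-sided, each circle of $F\cap G$ is two-sided in $G$ and so bounds a disc there. Surgery along an innermost such disc removes one circle. Repeat, applying Lemma 2 each time. ∎

## 3. Existence of a prime decomposition

Call a space *elementary* if successive cuts along spheres turn it into copies of $S^3$, $\Sigma$ and $\mathbb RP^3$. By this definition, a cut along a sphere never lowers the number of non-elementary pieces. Let $e(X)$ be the supremum, over all systems $F$, of the number of non-elementary pieces of $X|F$.

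**Lemma 4.** *If $X$ has a triangulation with $v$ vertices and $t$ triangles, then $e(X)\le v+t$.*

*Proof.* Suppose some system has at least $n$ non-elementary pieces. Among such systems transverse to the triangulation, choose $F$ meeting the edges in the fewest points.

In each tetrahedron $\Delta$ take a slightly smaller parallel copy of $\partial\Delta$, and surger $F$ off these spheres by Corollary 3. There are still at least $n$ non-elementary pieces, and the intersection with the 2-skeleton is unchanged. Now every circle of $F\cap\partial\Delta$ bounds a disc component of $F\cap\Delta$.

A component of $F$ that misses the edges either lies inside one tetrahedron or consists of two such discs in adjacent tetrahedra. In both cases it lies in an open ball that misses the edges. It is therefore a sphere and bounds a ball there. Delete these components, innermost first. This only removes pieces $S^3$. Now $F$ meets each triangle in arcs only.

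No arc has both ends on the same edge. Otherwise an outermost such arc would cut off a half-disc, and pushing $F$ across it would remove two points on the edges. So each triangle is cut into regions containing a vertex, rectangles between parallel arcs, and at most one hexagon.

Cut $X$ open along $F$. At most $v+t$ components contain a vertex or a hexagon. Let $N$ be any other component. It meets each $\partial\Delta$ in cycles of rectangles, which are annuli fibred by intervals. Such an annulus, together with the two discs of $F$ bounded by its boundary circles, bounds a ball $D^2\times I$ in $\Delta$, and the fibration extends over this ball.

Hence $N$ is an $I$-bundle over a closed surface. Its boundary consists of spheres and planes, so $N$ is $S^2\times I$, $P^2\times I$, or the mapping cylinder of $S^2\to P^2$. The corresponding piece is $S^3$, $\Sigma$ or $\mathbb RP^3$. Therefore $n\le v+t$. ∎

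Define

$$h(X)=\dim H_1(X^\circ;\mathbb Z/2),\qquad c(X)=e(X)+h(X).$$

Suppose $X|T=A\sqcup B$. Put $\varepsilon=0$ if $T$ is a sphere and $\varepsilon=1$ if $T$ is a plane. The group $H_1(T;\mathbb Z/2)$ injects into the homology of either side, because its nonzero element, if any, reverses orientation. The Mayer–Vietoris sequence gives

$$h(X)=h(A)+h(B)-\varepsilon. \tag{1}$$

Systems in $A$ and $B$ combine with $T$ to form a system in $X$. So $e(X)\ge e(A)+e(B)$, and

$$c(X)\ge c(A)+c(B)-\varepsilon. \tag{2}$$

We claim also that

$$c(B)\ge\varepsilon+1\quad\text{unless $B$ is the unit of $T$,} \tag{3}$$

and likewise for $A$. Indeed $h(B)\ge\varepsilon$, so if $c(B)\le\varepsilon$ then $B$ is elementary and $h(B)=\varepsilon$. Cut $B$ along spheres into copies of $S^3$, $\Sigma$ and $\mathbb RP^3$. Each non-separating cut, each $\Sigma$ and each $\mathbb RP^3$ contributes $1$ to $h(B)$. If $\varepsilon=0$, none of these occurs, so $B=S^3$. If $\varepsilon=1$, then $B$ has a singular point, so the only contribution is one $\Sigma$, and $B=\Sigma$.

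By (2) and (3), both summands of a nontrivial sum have smaller $c$ than the sum. By induction on $c$, every space has a prime decomposition. One with the fewest surfaces is irredundant, since a surface adjacent to its own unit can be deleted.

**The units are prime.** A unit $U$ is a sum of two copies of itself, so (2) gives $c(U)\le1$. By (2) and (3), a nontrivial sum has $c\ge2$. The units also contain no non-separating sphere, since they are simply connected.

## 4. Uniqueness

Call a system *complete* if its graph is a forest and, in each piece, every sphere and every separating plane is trivial.

Since $\Sigma$ has only two singular points, the pieces $\Sigma$ form chains in this forest. Define the *reduction* $R(F)$ of a complete system by deleting the pieces $S^3$ from $X|F$ and treating each maximal chain of $\Sigma$'s as follows.

- If its two end poles are paired with points $x$ and $y$, delete the chain and pair $x$ with $y$.
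- If just one end pole is paired, with $x$, delete the chain and leave $x$ unpaired.
- If neither end pole is paired, replace the chain by a single $\Sigma$.

We use one observation.

> $(*)$ Cutting a piece of a complete system along a sphere, or along a plane that separates the piece, gives a complete system with the same reduction.

Indeed, such a cut is trivial. A sphere only adds a piece $S^3$. A plane only inserts a $\Sigma$ into an edge of the forest or attaches a $\Sigma$ as a leaf. The new pieces satisfy the completeness condition by the end of §3.

**Proposition 5.** *Any two complete systems $F$ and $G$ in $X$ have homeomorphic reductions, by a homeomorphism preserving the pairing.*

*Proof.* By Corollary 3 and $(*)$, we may assume that $F$ and $G$ are disjoint. Add the components of $G$ to $F$ one at a time, spheres first.

The graph of $G$ is a forest, so each plane of $G$ separates its component once the spheres of $G$ have been cut. It remains separating after any further cuts. Thus $(*)$ applies at every step, and $R(F)\cong R(F\cup G)$. By symmetry, $R(G)\cong R(F\cup G)$. ∎

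*Proof of Theorem 1(b).* Suppose a prime space $Y$ contains a non-separating sphere. Take a loop in $Y^\circ$ that crosses the sphere once. A regular neighbourhood of their union is a bundle with a ball removed. So $Y$ has a bundle as a $\#$-summand, and being prime, it is that bundle.

An irredundant prime decomposition $F$ therefore becomes complete when we add one fibre in each bundle piece, which turns that piece into $S^3$. By irredundancy, no piece $\Sigma$ has a paired pole, and $X|F$ has no piece $S^3$ unless $X=S^3$ and $F=\emptyset$. So the reduction $R$ is just $X|F$ without its bundle pieces, or is empty in that one case.

By Proposition 5, $R$ depends only on $X$. So does the number $l$ of bundle pieces, because (1) gives

$$h(X)=l+\sum_{Y\text{ a piece of }R}h(Y)-(\text{number of pairs in }R).$$

For $X=S^3$ this also shows that the empty system is the only irredundant prime decomposition. ∎

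## 5. Normal form

*Proof of Theorem 1(a).* Take an irredundant prime decomposition. We first show that none of its blocks is a nontrivial $\#$-sum.

A bundle piece has no singular points, so it is a whole block, and it is prime. Any other block $Y$ has an irredundant prime decomposition with connected graph and no bundle piece. Suppose $Y=A\#B$ with $A,B\ne S^3$. Irredundant prime decompositions of $A$ and $B$ would combine into one of $Y$ with disconnected graph. This contradicts (b).

It remains to twist the bundles. Both bundles are prime. Indeed, a fibre is a complete system with empty reduction, so by §4 an irredundant prime decomposition of a bundle has only bundle pieces. There is just one, since $h=1$.

Now suppose that $X^\circ$ is non-orientable and some piece is $S^2\times S^1$. Then $X=X'\#(S^2\times S^1)$, where $X'$ is a sum of the other pieces and $(X')^\circ$ is non-orientable. Thus $X$ is obtained from $X'$ by removing two balls and identifying their boundaries. Sliding one ball around an orientation-reversing loop gives $X\cong X'\#(S^2\tilde\times S^1)$, as in [H, Chapter 3]. Doing this for each untwisted piece gives a normal decomposition. ∎

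This completes the proof of Theorem 1.

## 6. Two complements

**Uniqueness up to isotopy within a block.** The proof in [F] also gives the following: if every sphere in $X$ bounds a ball, then two irredundant prime decompositions $F$ and $G$ consisting of planes are isotopic. Our argument gives this too.

In Lemma 2, the sphere $D\cup E$ now bounds a ball in $X^\circ$. This ball contains no orientation-reversing loop, so it contains neither the Möbius band $T\setminus E$ nor another plane of $F$. We can therefore push $E$ across it instead of doing surgery. In this way $F$ is isotoped off $G$.

By the proof of Proposition 5, $X|(F\cup G)$ arises by trivial cuts both from $X|F$ and from $X|G$. Its chains of $\Sigma$'s group the planes of $F\cup G$ into parallel families. A family that survives as a pair in the reduction contains exactly one plane of $F$ and one of $G$. Any other family would contain neither, so there are no others. Hence $F$ and $G$ are isotopic.

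**The pairing matters.** It is shown in [F], using the graph realisation theorems of Heil and Negami, that $\hat\#$ can depend on the chosen points. Here is an explicit example.

Let $K=T^3/\{\pm1\}$ and $Q=\Sigma\#K$. Summing two copies of $Q$ at poles of $\Sigma$, or at singular points of $K$, gives respectively

$$X_1=\Sigma\#K\#K,\qquad X_2=\Sigma\#\Sigma\#(K\hat\#K).$$

The link of each singular point of a space $X$ determines a nonzero class in $H_1(X^\circ;\mathbb Z/2)$. The two poles of $\Sigma$ give the same class. Since $\pi_1(K^\circ)=\mathbb Z^3\rtimes\{\pm1\}$, the eight singular points of $K$ give the eight distinct classes $(u,1)\in(\mathbb Z/2)^3\oplus\mathbb Z/2$. Under $\#$ these homology groups form a direct sum. So $X_1$ has exactly one pair of singular points with equal classes, while $X_2$ has at least two. Hence $X_1\not\cong X_2$.

## 7. The Mitsuishi–Yamaguchi conjecture

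Consider the quotient $([-1,1]\times C)/(-1,\sigma)$, where $\sigma$ is an isometric involution of a surface $C$. It is called $B(S_2)$ when $C$ is a non-negatively curved sphere and $\sigma$ is topologically conjugate to a half-turn. It is called $B(S_4)$ when $C$ is a flat torus and $\sigma=-1$. Let $K(P^2)$ be the closed unit cone over the round $P^2$.

The following implies [MY, Conjecture 1.10].

**Theorem 6** ([F]). *A closed, simply connected Alexandrov 3-space $X$ of non-negative curvature is homeomorphic to an isometric gluing of two spaces from the list $D^3$, $K(P^2)$, $B(S_2)$, $B(S_4)$.*

The proof in [F] starts from the classification of all closed non-negatively curved Alexandrov 3-spaces [GG], which uses classifications of involutions on $S^2\times S^1$ and $\mathbb RP^3\#\mathbb RP^3$. It then applies the Luft–Sjerve classification of involutions on flat manifolds [LS] and excludes two quotients by constructing covers. Using simple connectivity at the start makes these classifications unnecessary.

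We use the following standard results.

- If $X$ has singular points, then $X=\tilde X/\iota$. Here $\tilde X$ is a closed orientable 3-manifold with a non-negatively curved Alexandrov metric, and $\iota$ is an isometric involution whose fixed points correspond to the singular points of $X$ [GG; HS, Theorem A].
- The universal cover of a compact non-negatively curved Alexandrov space is isometric to $\mathbb R^k\times C$ with $C$ compact, and its isometries are products. This is the usual consequence of the splitting theorem [BBI, §10.5].
- Every involution of $S^2$ is conjugate to an orthogonal one [CK].
- A closed simply connected 3-manifold is $S^3$ (Perelman; see [MT]).
- If the fundamental group of a compact non-orientable 3-manifold is finite, it has order two ([E]; [H, Chapter 9]).
- An involution of $S^3$ with finite nonempty fixed set is conjugate to the suspension of the antipodal map of $S^2$ [HSm, L].

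*Proof.* If $X$ is a manifold, it is $S^3$, the double of $D^3$. Otherwise let $Z=\mathbb R^k\times C$ be the universal cover of $\tilde X$. Let $\Gamma$ be the group of all lifts of $\mathrm{id}$ and $\iota$. It acts properly discontinuously and isometrically on $Z$, with quotient $X$.

A non-identity element of $\Gamma$ with a fixed point is a lift of $\iota$, so it is an involution with discrete fixed set. Call such an element an *inversion*. An inversion acts on $\mathbb R^k$ as a point reflection $x\mapsto 2a-x$, and on $C$ with finite nonempty fixed set.

The inversions generate $\Gamma$, by Armstrong's argument [Ar]. They generate a normal subgroup $\Gamma_0$ that contains every point stabiliser. So $\Gamma/\Gamma_0$ acts freely on $Z/\Gamma_0$, and $Z/\Gamma_0\to X$ is a connected covering. Since $X$ is simply connected, $\Gamma_0=\Gamma$.

The factor $C$ is closed, simply connected and of dimension $3-k$. In particular $k\neq2$.

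*Case $k=0$* (as in [GG]). The group $\Gamma=\pi_1(X^\circ)$ is finite, so it has order two. Hence $\tilde X=Z\cong S^3$ and $X\cong\Sigma$, the double of $K(P^2)$.

*Case $k=1$.* Here $C\cong S^2$, and each inversion acts on $C$ as a topological half-turn. So every element of $\Gamma$ preserves the orientation of $C$, and has a fixed point in $C$ by the Lefschetz theorem. An element acting trivially on $\mathbb R$ therefore fixes a line in $Z$, and must be the identity.

Thus $\Gamma$ acts faithfully on $\mathbb R$ as an infinite dihedral group. After rescaling, it is generated by elements acting as the reflections in $0$ and $2$. These have fixed points in $Z$, so they are inversions. Cutting $X$ along the image of $\{1\}\times C$ gives two spaces of type $B(S_2)$.

*Case $k=3$.* The group $\Gamma$ is generated by point reflections, so $\Gamma=\Lambda\rtimes\{\pm1\}$ for a lattice $\Lambda$. Choose a basis $a_1,a_2,a_3$ of $\Lambda$ and let $\Lambda_0=\langle a_1,a_2\rangle$. Then $\mathbb R^3/\Lambda_0=\mathbb R\times T^2$. The group $\Gamma/\Lambda_0$ is infinite dihedral, generated by $x\mapsto-x$ and $x\mapsto a_3-x$. Cutting as in the previous case gives two spaces of type $B(S_4)$. ∎

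In the last two cases, $X$ is isometric to the gluing after rescaling.
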